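# Winding without terraces: an FPRAS for symmetric windable and log-concave Holant problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** McQuillan gave an FPRAS for Holant problems with parity and not-all-equal constraints. His method needs both windability and a polynomial bound on the weight of near-assignments. We show that windability alone suffices for symmetric signatures of unbounded arity, and for fixed signatures with symmetric support. These may be mixed freely with arbitrary log-concave symmetric signatures. We also exhibit a windable signature with no matchings circuit, which answers a question of McQuillan.

## 1. Introduction

A *signature* is a function $F:\{0,1\}^d\to\mathbb Q_{\ge0}$. We identify vectors with sets. A *circuit* is a multigraph, possibly with dangling edges, with a signature $F_v$ on the half-edges at each vertex $v$. Summing $\prod_vF_v$ over all assignments to the internal edges gives the signature of the circuit. An *instance* is a circuit without dangling edges, and this sum is then its Holant value $Z$. An FPRAS estimates $Z$ within a factor $e^{\pm\varepsilon}$, with probability at least $3/4$, in time polynomial in the input length and $1/\varepsilon$.

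A signature is *symmetric*, written $[f_0,\dots,f_d]$, if $F(x)=f_{|x|}$. It is *log-concave* if in addition $\{k:f_k>0\}$ is an interval and $f_k^2\ge f_{k-1}f_{k+1}$. A signature has *symmetric support* if whether $F(x)>0$ depends only on $|x|$.

Following [M], $F$ is *windable* if there is a *witness* $B(x,y,M)\ge0$, where $M$ ranges over the partitions of $x\oplus y$ into pairs and singletons, such that
$$F(x)F(y)=\sum_MB(x,y,M),\qquad B(x\oplus S,y\oplus S,M)=B(x,y,M)\quad(S\in M).$$
It is *even-windable* if this holds using pairs only.

### Previous results

- McQuillan [M, Theorem 1] gave an FPRAS for #ParityNAE, in which every signature is a parity or not-all-equal constraint. He extended it to finite sets of windable, "strictly terraced" signatures [M, Theorem 4]. Terracing supplies the polynomial bound on near-assignments.
- Huang, Lu and Zhang [HLZ] characterised the symmetric windable signatures. They obtained FPRASes for $b$-matchings with $b\le7$ and $b$-edge covers with $b\le2$. These and later applications [CLL, DHJM] each need their own near-assignment bound.
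- Chen and Gu [CG] treated log-concave signatures with $f_0>0$ on bounded-degree graphs. Chen, Chen and Zhang [CCZ] removed the degree bound, keeping $f_0>0$ and assuming bounds on the weights. They cover unweighted $b$-matchings and $b$-edge covers for all $b$.
- OpenAI [O] gave an FPRAS for perfect matchings in general graphs, and hence for subgraphs with exactly prescribed degrees. Liu and Meng [LM] simplified the proof. By [M, Proposition 5], this covers every finite set of signatures that have *matchings circuits*, that is, nonnegatively weighted matching gadgets.

### New results

**Theorem 1.** Fix a finite set $\mathcal F$ of windable signatures with symmetric support. There is an FPRAS for $Z$ on instances of arbitrary degree in which each vertex carries one of the following:

- (a) a symmetric windable signature;
- (b) a symmetric log-concave signature;
- (c) a member of $\mathcal F$.

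Signatures of types (a) and (b) are part of the input, with entries written in binary.

No terracing or near-assignment bound is assumed. Parity constraints and edge weights $[1,0,\lambda]$ are of type (a), and indicators of intervals are of type (b).

**Corollary.** There is an FPRAS for the total weight of the spanning subgraphs of a nonnegatively edge-weighted multigraph in which each vertex degree either lies in a prescribed interval or has a prescribed parity.

The intervals $[1,\deg v-1]$ give #ParityNAE. The intervals $[1,1]$ give perfect matchings, and $[0,b]$ gives $b$-matchings. General intervals give $(g,f)$-factors.

McQuillan asked whether every windable signature has a matchings circuit, and proved this for arity three. The answer in general is no. So even part (a) of Theorem 1 does not follow from [O] by substituting gadgets.

**Proposition 2.** The signature $[1,0,1,0,3,0,0,0,0]$ is windable, but is not a limit of signatures of matchings circuits.

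Theorem 1 leaves open general windable signatures with asymmetric support. In particular it does not contain [M, Theorem 4] for such signatures. We do not optimise running times.

### Method and credit

Sections 3 and 4 adapt several ideas of [O]: a tree of cliques, a Poincaré inequality for additive functions of two copies, centring, amplification by replicas, and moving holes after balancing. We prove all the versions we need. Section 6 uses the coupling of [CG], whose effect on degrees was exploited in [CCZ].

Three steps are new.

1. Unlike alternating cycles of matchings, winding cycles revisit vertices, so their arcs interact. Lemma 5 handles this by an expansion based on first visits.
2. Section 5 removes zeros and large ratios from the signatures by a descent over rescalings.
3. Section 6 reduces log-concave signatures to windable ones by a Markov chain on degree vectors.

## 2. Preliminaries

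We use these facts from [M, Lemmas 7, 8, 10, 15].

- **(W1)** A circuit of even-windable signatures has an even-windable signature.
- **(W2)** $F$ is windable if and only if $F^\oplus(x,p)=F(x)\,\mathbf 1[\,|x|+p\text{ even}\,]$ is even-windable.
- **(W3)** Parity constraints are even-windable. So is every signature of arity at most three supported on one parity class. Hence every binary signature is windable.

Complementing variables preserves even-windability. The constraint $|x|=k$ is even-windable: pair $x\setminus y$ with $y\setminus x$ uniformly at random.

Let $G$ be even-windable and $u\in U\oplus U'$. Swapping the pair containing $u$ gives
$$G(U)G(U')\le\sum_{w\in (U\oplus U')\setminus\{u\}}G(U\oplus\{u,w\})\,G(U'\oplus\{u,w\}).\tag{1}$$
Suppose $G(\emptyset)>0$. Taking $U'=\emptyset$ and inducting, $G(U)/G(\emptyset)$ is at most the sum, over pairings $M$ of $U$, of $\prod_{S\in M}G(S)/G(\emptyset)$. Therefore, for $\gamma>0$,
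$$\sum_U\gamma^{|U|}G(U)\le G(\emptyset)\exp\Big(\gamma^2\sum_{|S|=2}G(S)/G(\emptyset)\Big).\tag{2}$$

**Access to witnesses.** Call an even-windable signature *accessible* if, in polynomial time, we can evaluate it and can sample $M$ with probability $B(x,y,M)/(F(x)F(y))$. Here $B$ is a fixed witness and $x,y$ are any inputs in the support.

For $F$ of type (a) or (c), $F^\oplus$ is accessible. Type (c) is a finite computation. For type (a), as in [HLZ], average a witness over permutations of the $d$ symmetric coordinates. The triples $(x,y,M)$ fall into polynomially many orbits, specified by the numbers of common ones and of pairs of each type. So a witness can be found by a linear program of polynomial size. To sample, choose an orbit and then a uniform pairing of that type.

To sample the witness of a circuit, extend $x$ and $y$ independently to the internal edges, in proportion to weight. Then sample a pairing at each vertex and follow the resulting trails between dangling edges. This is the witness constructed in [M, Lemma 10].

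Each vertex signature built below has at most one input signature $F^\oplus$, a bounded-size gadget on each coordinate, and boundedly many parity constraints joining these gadgets. Evaluation and extension are done by dynamic programming over the coordinates, recording a Hamming weight and boundedly many parities. For type (c) we record the whole input of $F$ instead of its weight. Thus all vertex signatures below are accessible.

**Standard conventions.** A lazy reversible chain with inverse-polynomial spectral gap and stationary probabilities at least $2^{-\mathrm{poly}}$ mixes in polynomial time. Rational probabilities are simulated with exponentially small error. Subroutines are amplified by medians, so we may assume that all of polynomially many calls succeed.

Call a signature *$K$-smooth* if its support is a whole parity class and flipping two coordinates changes its value by a factor of at most $K$. We take $K\ge2$ to be an integer. Sections 3 and 4 prove the following result, which needs no symmetry.

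**Theorem 3.** For instances of accessible $K$-smooth even-windable signatures, $Z$ has a randomised approximation scheme running in time polynomial in the input length, $K$ and $1/\varepsilon$.

We may assume that the graph is connected and has an edge. Then $Z>0$ exactly when the number of signatures with odd support is even. In that case linear algebra over $\mathbb F_2$ finds an assignment of positive weight. We assume $Z>0$ in Sections 3 and 4.

## 3. Smooth signatures on tree-like graphs

A graph is *tree-like* if its vertices can be partitioned into bags, indexed by the nodes of a tree, so that two distinct vertices are adjacent exactly when their bags are equal or adjacent. Loops and parallel edges are allowed.

**Proposition 4.** Theorem 3 holds for tree-like graphs.

### 3.1 States and segments

Let $J$ be the set of half-edges and $N=|J|$. In this section $P$ denotes a polynomial in $N$ and $K$, which may change from line to line.

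For $x\in\{0,1\}^J$ put $w(x)=\prod_vF_v(x|_v)$. After complementing some edges, we may assume $w(0)>0$. An edge is *broken* in $x$ if its halves disagree. Two vertices are *near* if they are equal or adjacent.

Let $\Omega$ consist of the $x$ with $w(x)>0$ and no broken edge, so $Z=w(\Omega)$. Let $\Lambda\supseteq\Omega$ also contain every $x$ with $w(x)>0$ and exactly two broken edges, provided an endpoint of one is near an endpoint of the other.

For $1/(KN)\le\theta\le1$, put $w_\theta(x)=w(x)\theta^{|x|}$, and let $\pi_\theta\propto w_\theta$ be the corresponding law on $\Lambda$. By smoothness, states at Hamming distance at most four have probabilities within a factor $P$.

Every $x\in\Lambda$ is within distance four of $\Omega$. Indeed, flip the halves of its broken edges at the near endpoints $v,v'$. If $v\ne v'$, also flip both halves of an edge $vv'$. This repairs both edges and preserves all vertex parities. In particular $\pi_\theta(\Omega)\ge1/P$.

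Given $x,y$ of positive weight, sample a pairing independently at each vertex from its witness. Let $q(M\mid x,y)$ be the law of their union $M$. Then
$$w_\theta(x)w_\theta(y)q(M\mid x,y)\ \text{ is unchanged by }(x,y)\mapsto(x\oplus S,y\oplus S),\quad S\in M.\tag{3}$$

A *segment* is a sequence $A=(S_1,\dots,S_k)$ of disjoint pairs $S_i=(u_i,u_i')$ of half-edges, where $u_i,u_i'$ lie at one vertex and each $\{u_i',u_{i+1}\}$ is an edge. Write $x\oplus A$ for the result of flipping all these half-edges. Put
$$\Lambda_A=\{x\in\Lambda:x\oplus A\in\Lambda\},\qquad \nabla_Af(x)=f(x\oplus A)-f(x).$$
Let $q(A\mid x,y)$ be the probability that $M$ contains all pairs of $A$. It depends only on the restrictions of $x$ and $y$ to the half-edges at the vertices visited by $A$.

### 3.2 An inequality for two copies

Fix $\theta$ and write $\pi=\pi_\theta$. For $f,h:\Lambda\to\mathbb R$, define
$$\mathcal L(f)=\sum_{x,x'\in\Lambda,\ |x\oplus x'|\le4}\pi(x)\big(f(x)-f(x')\big)^2,$$
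$$\mathcal S(f,h)=\sum_A\sum_{x,y\in\Lambda_A}\pi(x)\pi(y)q(A\mid x,y)\big(\nabla_Af(x)+\nabla_Ah(y)\big)^2.$$

**Lemma 5.** For all $f,h$, we have $\operatorname{Var}_\pi f\le P\,(\mathcal L(f)+\mathcal S(f,h))$.

*Proof.* **Step 1: centring.** Partition $\Lambda_A$ into classes according to the values on all half-edges at the vertices visited by $A$. Let $c_A(x)$ be the $\pi$-mean of $\nabla_Af$ on the class of $x$. For fixed $y$, the factor $q(A\mid x,y)$ is constant on each class. The mean minimises squared deviation, so
$$\sum_A\sum_{x,y\in\Lambda_A}\pi(x)\pi(y)q(A\mid x,y)\big(\nabla_Af(x)-c_A(x)\big)^2\le\mathcal S(f,h).\tag{4}$$

**Step 2: reduction to cycles.** Comparing each state with its repair in $\Omega$ gives
$$\operatorname{Var}_\pi f\le2\mathcal L(f)+P\sum_{x,y\in\Omega}\pi(x)\pi(y)\big(f(x)-f(y)\big)^2.$$
Put $\mu(x,y,M)=\pi(x)\pi(y)q(M\mid x,y)$. For $x,y\in\Omega$, the set $x\oplus y$ is a union of edges. Hence $M$ splits into closed segments, which we call cycles. Choose their order, starting points and directions as functions of $M$ alone.

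Swapping the cycles one at a time takes $x$ to $y$. Each swap preserves $\Omega\times\Omega$ and $\mu$. By Cauchy–Schwarz it suffices to bound
$$\sum_{x,y\in\Omega}\sum_M\mu(x,y,M)\sum_{C\text{ a cycle of }M}\big(f(x\oplus C)-f(x)\big)^2.\tag{5}$$

**Step 3: expanding one cycle.** Let $C=(S_1,\dots,S_\ell)$, and let $t_i$ be the tree node whose bag contains the vertex of $S_i$. Cyclically consecutive $t_i$ are equal or adjacent. Write
$$x[a,b]=x\oplus S_a\oplus\dots\oplus S_b,$$
and similarly $y[a,b]$. Only the edge entering $S_a$ and the edge leaving $S_b$ can be broken. So both states lie in $\Lambda$ whenever $t_a$ and $t_b$ are equal or adjacent. This holds for every state used below.

Root the tree at $t_1$. For a visited node $t$, let $a_t$ be the first index $i$ with $t_i=t$. Define
$$\Phi_i=f(x[a_{t_i},i]),\qquad D_i=\Phi_i-f(x[a_p,i])\quad\text{if $t_i$ has parent $p$.}$$
Call a difference $f(x[a,i+1])-f(x[a,i])$ *local*. The difference $\Phi_1-f(x)$ is local, with $x[1,0]=x$. Moreover, $\Phi_{i+1}-\Phi_i$ equals one local difference plus

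- $0$, if $t_{i+1}=t_i$;
- $D_{i+1}$, if $t_{i+1}$ is a child of $t_i$;
- $-D_i$, if $t_{i+1}$ is the parent of $t_i$.

Finally, $t_\ell$ is the root or a child of the root. Accordingly $f(x\oplus C)$ equals $\Phi_\ell$ or $\Phi_\ell-D_\ell$.

An *excursion* is a non-root node $t$ together with a maximal interval $[i,j]$ of indices spent in its subtree. Necessarily $t_i=t_j=t$. Telescoping gives
$$f(x\oplus C)-f(x)=(\text{a sum of $\ell$ local differences})+\sum_{\text{excursions}}(D_i-D_j).$$

Consider an excursion with $i<j$. Let $p$ be the parent of $t$, and let $A=(S_{i+1},\dots,S_j)$. Then
$$D_i-D_j=\nabla_Af(x[a_p,i])-\nabla_Af(x[a_t,i]).$$
The two arguments differ on $S_{a_p},\dots,S_{a_t-1}$. These pairs precede the first visit to the subtree of $t$, whereas $A$ stays inside that subtree. So the two arguments agree at every vertex visited by $A$, and $c_A$ has the same value on both. We subtract this value from both terms.

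**Step 4: summation.** We have written $f(x\oplus C)-f(x)$ as a sum of at most $2N$ terms. Each is attached to a pair $(x',y')=(x[a,i],y[a,i])\in\Lambda^2$ and has one of two forms:

- $f(x'\oplus S)-f(x')$, where $S\in M$ and $x'\oplus S\in\Lambda$;
- $\pm(\nabla_Af(x')-c_A(x'))$, where $A$ is a segment of $M$ and $x',y'\in\Lambda_A$.

By (3), $\mu(x',y',M)=\mu(x,y,M)$. The triple $(x',y',M)$, together with $C,a,i$, determines $(x,y)$. So only $O(N^4)$ terms are attached to each triple. Apply Cauchy–Schwarz to each expansion in (5) and sum over triples. Terms of the first form contribute at most $P\mathcal L(f)$. By (4), terms of the second form contribute at most $P\mathcal S(f,h)$. ∎

### 3.3 Proof of Proposition 4

We use the replica argument of [O]. Put $\theta_0=1/(KN)$ and $\theta_s=\min\{1,(1+1/N)\theta_{s-1}\}$, ending at $\theta_r=1$. Take $m$ independent copies of each $\pi_{\theta_s}$, called *tier $s$*. Number all the copies in nondecreasing order of tier. We use three kinds of kernel, each reversible for the product law.

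**Refresh, on a copy in tier 0.** Propose $z$ with independent bits of mean $1/(N+1)$. If $z\in\Lambda$, accept with probability $w(z)/(w(0)K^{|z|})$. This is at most one by smoothness. An accepted proposal has law $\pi_{\theta_0}$. Since $z=0$ is proposed with probability at least $1/e$, both the acceptance probability and $\pi_{\theta_0}(0)$ are at least $1/e$.

**Local move, on a copy $i$.** Propose flipping a uniformly chosen set of at most four half-edges, and apply the Metropolis rule on $\Lambda$. Denote the Dirichlet form by $\mathcal E_i$.

**Swap, between a copy $i$ in tier $s$ and a copy $j$ in tier $s-1$.** Let their states be $x,y$. Sample $M\sim q(\cdot\mid x,y)$, and choose $u\in J$ and $k\in\{1,\dots,N\}$ uniformly. There is at most one segment $A$ of $M$ with $k$ pairs starting at $u$. If it exists and $x,y\in\Lambda_A$, move to $(x\oplus A,y\oplus A)$ with probability
$$\min\{1,(\theta_s/\theta_{s-1})^{|x\oplus A|-|x|}\}\ge1/e.$$
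Reversibility follows from (3). Denote the Dirichlet form by $\mathcal E_{ij}$.

Since $\pi_{\theta_{s-1}}\ge\pi_{\theta_s}/e$, Lemma 5 gives an integer $P_0$, polynomial in $N$ and $K$, such that
$$\operatorname{Var}f\le P_0\,(\mathcal E_i+\mathcal E_{ij})\big(f(x_i)+h(x_j)\big)\quad\text{for all }f,h.\tag{6}$$

Now let $\Psi$ be any function of all the copies. Let $\Psi=\sum_I\Psi_I$ be its orthogonal Efron–Stein decomposition: $\Psi_I$ depends only on the copies in $I$ and has mean zero in each of them. Put $f_i=\sum_{\min I=i}\Psi_I$, so that $\operatorname{Var}\Psi=\sum_i\|f_i\|^2$.

For $i$ in tier 0, $\|f_i\|^2$ is at most $e$ times the Dirichlet form of the refresh at $i$. For other $i$, take $j$ in the preceding tier and write
$$\mathbb E[\Psi\mid x_j,x_{\ge i}]=f_i+h+g_{ji}.$$
Here $h$ does not depend on $x_i$, and $g_{ji}$ is the sum of the $\Psi_I$ whose two smallest indices are $j,i$.

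Apply (6) to $f_i+h$ with $x_{>i}$ fixed, and average. Averaging over copies other than $i,j$ does not increase $\mathcal E_i$ or $\mathcal E_{ij}$. Each of these forms is at most twice the squared norm. Hence
$$\|f_i\|^2\le2P_0(\mathcal E_i+\mathcal E_{ij})(\Psi)+8P_0\|g_{ji}\|^2.$$
Average over the $m$ choices of $j$ and sum over $i$. We have $\sum_{j,i}\|g_{ji}\|^2\le\operatorname{Var}\Psi$. So with $m=16P_0$, the last terms total at most $\frac12\operatorname{Var}\Psi$.

Thus $\operatorname{Var}\Psi$ is at most $P$ times the sum of all the Dirichlet forms. The lazy chain that applies a uniformly chosen kernel has spectral gap at least $1/P$. Started at the all-zero state, it samples every $\pi_{\theta_s}$ in polynomial time. Finally,
$$Z=\frac{w(0)}{\pi_{\theta_0}(0)}\cdot\prod_{s=1}^r\mathbb E_{\pi_{\theta_{s-1}}}\big[(\theta_s/\theta_{s-1})^{|x|}\big]\cdot\pi_{\theta_r}(\Omega).$$
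Each unknown quantity is at least $1/P$ and is the mean of a variable in $[0,e]$. Sampling estimates them all to the required accuracy. ∎

## 4. Smooth signatures on all graphs

We make the graph tree-like by adding edges of small weight. Let the vertex set be $V$, with $n=|V|\ge2$; a one-vertex graph is already tree-like.

Fix a half-edge $e_v$ at each vertex $v$. For $U\subseteq V$, let $G(U)$ be the Holant value after replacing $F_v(x)$ by $F_v(x\oplus e_v)$ for every $v\in U$. Then $G(\emptyset)=Z$, and $G$ is positive exactly on the even sets. It is even-windable by (W1): insert a ternary even-parity constraint at each $e_v$. If $vv'$ is a non-loop edge, flipping that edge and using smoothness at both ends gives
$$G(U\oplus\{v,v'\})\le K^2G(U).\tag{7}$$

For a list of vertices, with repeats allowed, write $G(z_1,\dots,z_k)=G(\{z_1\}\oplus\dots\oplus\{z_k\})$. Inequality (1) applies with list positions as its elements. This follows from (W1) by attaching a parity constraint to each variable of $G$.

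Let $\omega<1$ be a power of four. Adding a *weak edge* $ab$ replaces $G(U)$ by $G(U)+\omega G(U\oplus\{a,b\})$. Write $G_T$ for the result of adding a multiset $T$ of weak edges.

The number $G_T(\emptyset)$ is the Holant value on the graph with $T$ added, using the signatures
$$F_v\big(x\oplus(|y|\bmod2)e_v\big)\,\omega^{|y|/2},$$
where $y$ lists the new half-edges at $v$. These signatures are even-windable and $(K/\omega)$-smooth. The other values $G_T(U)$ have the same form. The function $G_T$ is even-windable and still satisfies (7), with the same $K$, for the original edges.

A *completion* is the edge set of a simple tree-like graph on $V$ that contains every adjacent pair of the original graph. For a completion $T$, Proposition 4 approximates every $G_T(U)$.

Let $0<\eta\le1/n$, $\beta=1+1/n$ and $L=2K^2$. Choose $\omega$ to be the largest power of four with $\omega\le\eta/(300n^3L^5)$.

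**Lemma 6.** Let $G$ be even-windable, positive on even sets, and satisfy (7). Suppose we know symmetric estimates $g(u,w)$ with
$$G(u,w)/G(\emptyset)\le g(u,w)\le\beta\, G(u,w)/G(\emptyset).$$
Then in polynomial time we can find a completion $T$ with $G_T(\emptyset)\le(1+\eta)G(\emptyset)$.

*Proof.* Normalise $G(\emptyset)=1$.

**Balancing.** Order $V$ and successively set
$$s_u=\min\Big\{1,\ \min_{w<u}\frac1{s_wg(u,w)}\Big\}.$$
Then $s_us_wG(u,w)\le1$ for all $u,w$, including $u=w$. Each $u$ has a partner $u^*$, possibly itself, with $s_us_{u^*}G(u,u^*)\ge1/\beta$. For adjacent $v,v'$, (7) gives
$$1/\beta\le K^2s_vs_{v^*}G(v',v^*)\le K^2s_v/s_{v'}.$$
So the *levels* $\lfloor\log_L(1/s_v)\rfloor$ of adjacent vertices differ by at most one.

**The tree.** Its nodes are the pairs $(j,C)$, where $j\ge0$ and $C$ is a component of the subgraph induced by the vertices of level at least $j$. For $j\ge1$, the parent of $(j,C)$ is the node $(j-1,C')$ with $C'\supseteq C$. The bag of $(j,C)$ consists of the vertices of $C$ of level exactly $j$.

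Let $T$ contain all pairs of distinct vertices in equal or adjacent bags. This is a completion. For $ab\in T$, let $j$ be the smaller of their levels and put $\sigma=L^{-j}$. Then $s_a,s_b\ge\sigma/L^2$. Also, the original graph has a path from $a$ to $b$ on which every $s_v\le\sigma$.

**Adding the edges.** Add the edges of $T$ one at a time. Let $G'\ge G$ be the current function, and write
$$\langle z_1,\dots,z_k\rangle=s_{z_1}\cdots s_{z_k}G'(z_1,\dots,z_k).$$
We maintain the invariant that $\langle R\rangle\le\beta\le2$ for all lists $R$ of length zero or two. Initially these values are at most one. Under the invariant, (1) bounds every bracket of length four by $12$.

Let $ab$ be the next edge. Let $v',v$ be consecutive vertices on its path, and let $w$ be the partner of $v'$. For any list $Q$ of length one or three, (1) gives
$$\langle v,Q\rangle\langle v',w\rangle\le\langle v',Q\rangle\langle v,w\rangle+\langle w,Q\rangle\langle v,v'\rangle+\sum_{z\in Q}\langle Q-z\rangle\langle v,v',w,z\rangle.$$
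By (7), both $\langle v,v'\rangle$ and $\langle v,v',w,z\rangle$ are at most $L\sigma^2$. Since $\langle v',w\rangle\ge1/\beta$, we obtain
$$\langle v,Q\rangle\le\beta^2\langle v',Q\rangle+36L\sigma^2.$$
Take $Q=(a,R)$. Start from $\langle a,a,R\rangle=s_a^2\langle R\rangle\le2\sigma^2$ and iterate along the path. This gives
$$\langle b,a,R\rangle\le e^2(2+36nL)\sigma^2\le300nL\sigma^2.$$
Adding $ab$ increases $\langle R\rangle$ by $\omega\langle b,a,R\rangle/(s_as_b)\le300nL^5\omega\le\eta/n^2$. There are fewer than $n^2$ additions, so every $\langle R\rangle$ stays at most $1+\eta\le\beta$. The case of the empty list is the lemma. ∎

**Proof of Theorem 3.** Let $T_0$ contain all pairs, and write $Z_i=G_{T_i}(\emptyset)$. Given $T_i$, use Proposition 4 to estimate the ratios $G_{T_i}(u,w)/Z_i$. Apply Lemma 6 to $G_{T_i}$, obtaining a completion $T_{i+1}$ with
$$G_{T_i+T_{i+1}}(\emptyset)\le(1+\eta)Z_i.$$
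Expand the left side over the sets of weak edges used. Discarding the terms that use edges from both completions shows that it is at least $Z_i+Z_{i+1}-Z$. Hence $Z_{i+1}\le Z+\eta Z_i$, and
$$Z\le Z_i\le\frac Z{1-\eta}+\eta^iZ_0.$$
Every even $U$ is the set of odd-degree vertices of some subgraph of a spanning tree. So (7) gives $G(U)\le K^{2n}Z$, and thus $Z_0\le2^{n^2}K^{2n}Z$. For $\varepsilon\le1$, take $\eta=\varepsilon/(10n)$. After polynomially many rounds, an estimate of $Z_i$ from Proposition 4 is the required estimate of $Z$. ∎

## 5. From symmetric support to smoothness

For $0<\delta<1$, define
$$F_\delta(x)=\sum_yF(y)\,\delta^{|x\oplus y|}.$$

**Proposition 7.** There is an FPRAS for instances whose signatures are $F_\delta$, with each $F$ nonzero and of type (a) or (c). Here $\delta$ is given in binary.

There is a constant $\Gamma\ge1$, depending only on $\mathcal F$, such that $F(x)\le\Gamma F(x')$ whenever $|x|=|x'|$. Permuting coordinates shows that the same holds for $F_\delta$. Also $F_\delta$ is positive, and one flip changes it by a factor of at most $1/\delta$.

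Replace each $F_\delta$ by $H=(F_\delta)^\oplus$, and join all the new parity variables to one even-parity vertex. This preserves $Z$, because every subgraph has even degree sum. Each $H$ is a circuit made of $F^\oplus$, parity constraints and edge weights, so it is even-windable.

The parameter $\delta$ will be exponentially small, so Theorem 3 does not yet apply. We replace $H$ by an upper bound that is smooth after rescaling.

Let $H$ have variables $z=(x,p)$ with $x\in\{0,1\}^d$, and put $D=(d+1)^4$. A *gauge* is a function
$$c(x,p)=(XY)^{|x|/2}(X/Y)^{p/2},$$
where $X,Y$ are powers of four in $[\delta^4,4D\delta^{-4}]$. There are polynomially many gauges. On even inputs $c$ depends only on $k=|x|$. Increasing $k$ by one multiplies it by $X$ if $k$ is even, and by $Y$ if $k$ is odd.

For $0<\gamma<1$, define $H^c$ to be zero on odd inputs and, on even inputs,
$$H^c(z)=\sum_{z'}\gamma^{|z\oplus z'|}\,\frac{c(z)}{c(z')}\,H(z').$$
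Then $H^c\ge H$. The signature $H^c/c$ is $\gamma^{-2}$-smooth. It is even-windable, being a circuit made of $H$, parity constraints and edge weights. Write $H\cdot W=\sum_zH(z)W(z)$.

**Lemma 8.** Let $W$ be a nonzero even-windable signature on the same variables, supported on even inputs. Some gauge $c$ satisfies
$$H^c\cdot W\le\exp\big(16\Gamma(d+1)^{11}\gamma^2\big)\,H\cdot W.$$

*Proof.* Normalise so that $\Gamma\,H\cdot W=1$. With $p=k\bmod2$, put
$$f_k=\max_{|x|=k}H(x,p),\qquad w_k=\sum_{|x|=k}W(x,p),$$
and set both to zero outside $0\le k\le d$. Then $f_kw_k\le1$.

**Moving weights together.** Let $k<l$. Suppose either $j=2$ and $l-k\ge2$, or $j=1$ and $l-k$ is odd. We claim that
$$f_kf_l\le Df_{k+j}f_{l-j},\qquad w_kw_l\le Dw_{k+j}w_{l-j}.\tag{8}$$
Take even inputs $(x,p),(y,p')$ with $|x|=k$ and $|y|=l$, and a pairing of their disagreements.

If $j=2$, some pair lies within $y\setminus x$. Swap it. If $j=1$, the parity coordinate is paired with some coordinate $i$. Swap that pair. If $i\in x\setminus y$, there is also a pair within $y\setminus x$, and we swap it too.

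In each case we have swapped a set $S$ of two or four coordinates, and the new weights are $k+j$ and $l-j$. There are at most $D$ such sets. By invariance of the witness, the product of the values at the two inputs is at most the sum, over suitable $S$, of the products after swapping $S$. Taking maxima for $H$ and sums for $W$ proves (8).

**Six quantities.** For $r\in\{0,1\}$, put
$$\alpha=\max_kf_{k+2}w_k,\qquad \beta=\max_kf_{k-2}w_k,$$
$$\alpha_r=\max_{k\equiv r\ (2)}f_{k+1}w_k,\qquad \beta_r=\max_{k\equiv r\ (2)}f_{k-1}w_k.$$
All six are at most $\delta^{-2}$. We claim that
$$\alpha\beta,\ \alpha_0\beta_1,\ \alpha_1\beta_0\le D,\qquad \alpha_0\alpha_1\beta,\ \beta_0\beta_1\alpha\le D^2.\tag{9}$$

For the first three, consider a nonzero product $f_{k+j}w_k\,f_{l-j}w_l$, with $l-k$ odd if $j=1$. If $l\ge k+j$, apply (8) to $w_kw_l$. Otherwise apply it to $f_{l-j}f_{k+j}$. In either case the product is at most $D$.

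For the last two, let $k<l$ have opposite parity. By (8),
$$f_{k+1}f_{l+1}\le Df_{k+2}f_l,\qquad f_{k-1}f_{l-1}\le Df_kf_{l-2}.$$
Multiplying by $w_kw_l$ gives $\alpha_0\alpha_1\le D\alpha$ and $\beta_0\beta_1\le D\beta$. This proves (9).

**Choosing the gauge.** Raise any of the six quantities that is below $\delta^4$ to $\delta^4$. This preserves (9), since any product there with a raised factor is at most one.

By (9), the intervals $[\alpha_0,D/\beta_1]$, $[\alpha_1,D/\beta_0]$ and $[\alpha,D^2/\beta]$ are nonempty, and the product of the first two meets the third. Choose $X$ in the first and $Y$ in the second, with $XY$ in the third. Round $X$ and $Y$ up to powers of four. This gives a gauge for which
$$\frac{\alpha_0}X,\quad\frac{\alpha_1}Y,\quad\beta_1X,\quad\beta_0Y,\quad\frac\alpha{XY},\quad\beta XY\ \le\ 16D^2.\tag{10}$$

Finally, define
$$G(S)=\sum_z\frac{c(z)}{c(z\oplus S)}H(z\oplus S)W(z).$$
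This function is even-windable by (W1). It satisfies $G(\emptyset)=H\cdot W=1/\Gamma$ and $\sum_S\gamma^{|S|}G(S)=H^c\cdot W$.

If $|S|=2$, flipping $S$ changes $|x|$ by at most two. By (10) and $f_kw_k\le1$, the inputs with a given value of $|x|$ contribute at most $16D^2$ to $G(S)$. Hence $\sum_{|S|=2}G(S)\le16(d+1)^{11}$. Now apply (2). ∎

**Proof of Proposition 7.** Let $n$ be the number of original vertices, assume $\varepsilon\le1$, and put $\eta=\varepsilon/(20n)$. Choose an inverse-polynomial $\gamma$ so that the factor in Lemma 8 is at most $e^\eta$ at every vertex.

For a choice of gauges $(c_v)$, let $Z^+\ge Z$ be the Holant value with each $H_v$ replaced by $H_v^{c_v}$. Theorem 3 approximates $Z^+$. Indeed, use the smooth signatures $H_v^{c_v}/c_v$ and move the factors $c_v$ onto the edges. Each edge weight is then a power of two with polynomially bounded exponent. Realise it by a path of $2$-smooth vertices $[1,0,2]$ or $[1,0,\frac12]$.

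Start with every $c_v=1$. Estimate, within $e^{\pm\eta}$, the current $Z^+$ and every value obtainable by changing one gauge. If some estimate is at most $e^{-4\eta}$ times the current estimate, make that change and repeat. Otherwise output the current estimate.

Each change reduces $\log Z^+$ by at least $2\eta$. Both the initial $Z^+$ and $Z>0$ have polynomial bit length, so there are polynomially many changes. At termination, every single change has true value greater than $e^{-6\eta}Z^+$.

Let $W_v$ be the signature of the rest of the final instance, as seen from $v$. It is even-windable and supported on even inputs. Since $0\le H_v\le H_v^{c_v}$, telescoping the product over vertices gives
$$Z^+-Z\le\sum_v\big(Z^+-H_v\cdot W_v\big).$$
If $Z<(1-8n\eta)Z^+$, then $H_v\cdot W_v<(1-8\eta)Z^+$ for some $v$. Lemma 8 would give a change at $v$ with value below $e^{-7\eta}Z^+$, a contradiction. So $(1-8n\eta)Z^+\le Z\le Z^+$, as required. ∎

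## 6. Log-concave signatures and the proof of Theorem 1

For a law $\nu$ on integer vectors, write
$$\mathcal D_\nu(\varphi)=\sum_{\|k-k'\|_1\le2}\min\{\nu(k),\nu(k')\}\big(\varphi(k)-\varphi(k')\big)^2.$$

**Lemma 9.** Let $k^0,a_1,\dots,a_m\in\mathbb Z^{V_0}$ with $\|a_i\|_1\le2$. For $v\in V_0$, let $h_v:\mathbb Z\to\mathbb R_{\ge0}$ be log-concave, with support an interval. Give $\sigma\in\{0,1\}^m$ probability proportional to $\prod_vh_v(k_v)$, where $k=k^0+\sum_i\sigma_ia_i$, assuming the total weight is positive. Then the law $\nu$ of $k$ satisfies
$$\operatorname{Var}_\nu\varphi\le m\,\mathcal D_\nu(\varphi)\quad\text{for all }\varphi.$$

*Proof.* We may assume that every $h_v$ is positive. Otherwise extend it geometrically beyond its support, with a ratio tending to zero, and pass to the limit.

We first show that the laws of $k$ for offsets $k^0$ and $k^0+\mathbf e_u$ can be coupled within $\ell_1$-distance one. This is the recursion of [CG], by induction on $m$. If every $a_i(u)=0$, use the same $\sigma$ on both sides.

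Otherwise let $\sigma,\sigma'$ have the two laws. The likelihood ratio of the second to the first is proportional to $h_u(k_u+1)/h_u(k_u)$, which is nonincreasing in $k_u$. Hence
$$\sum_ia_i(u)\,\mathbb E\sigma_i'\le\sum_ia_i(u)\,\mathbb E\sigma_i.$$
Some $i$ with $a_i(u)\ne0$ satisfies the corresponding termwise inequality. After replacing $\sigma_i$ by $1-\sigma_i$ on both sides if necessary, we have $a_i(u)>0$. We can then couple so that $\sigma_i'\le\sigma_i$.

Absorb these two values into the offsets. If the values agree, the offsets still differ by $\mathbf e_u$. If they disagree, the offsets differ by $a_i-\mathbf e_u$, which has norm at most one. Induction completes the coupling. Composing two such couplings, offsets differing by $a_i$ give laws that can be coupled within distance two.

Now reveal $\sigma_1,\sigma_2,\dots$ in order. Given $\sigma_{<i}$, let $\rho=\Pr(\sigma_i=1\mid\sigma_{<i})$. Let $\kappa$ couple, within distance two, the conditional laws of $k$ for $\sigma_i=0$ and $\sigma_i=1$. The $i$th increment of the martingale $\mathbb E[\varphi\mid\sigma_{\le i}]$ has conditional variance at most
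$$\rho(1-\rho)\sum_{k,k'}\kappa(k,k')\big(\varphi(k)-\varphi(k')\big)^2.$$
The coefficient $\rho(1-\rho)\kappa(k,k')$ is at most both $\Pr(k\mid\sigma_{<i})$ and $\Pr(k'\mid\sigma_{<i})$. Average over $\sigma_{<i}$ and sum over $i$. ∎

**Proof of Theorem 1.** We may assume that no signature is identically zero. Scale the signatures to be integer-valued, so that $Z=0$ or $Z\ge1$.

**Softening.** Insert a vertex $[1,\delta,1]$ next to each of the $N$ half-edges. This amounts to replacing each $F$ by $F_\delta$. The new value satisfies
$$Z\le Z_\delta\le Z+\delta\,4^N\prod_v\max F_v.$$
Choose $\delta$, of polynomial bit length, so that the last term is at most $\varepsilon/10$, where $\varepsilon\le1$. It suffices to approximate $Z_\delta$ within $e^{\pm\varepsilon/2}$, returning zero if the estimate is below $1/2$.

Let $V_0$ be the set of vertices of type (b), with signatures $f_v$. For an edge assignment $x$ of the softened instance, let $k(x)$ be its vector of degrees at $V_0$. Let $\nu$ be the law of $k(x)$ when $x$ is drawn in proportion to its weight.

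Then $\nu(k)=Z_\delta(k)/Z_\delta$, where $Z_\delta(k)$ is obtained by restricting each $f_v$ to inputs of weight $k_v$. These restricted signatures are of type (a), so Proposition 7 approximates $Z_\delta(k)$. The support of $\nu$ is the whole box $\prod_v\operatorname{supp}f_v$, and $\nu\ge2^{-\mathrm{poly}}$ there.

**A Poincaré inequality for $\nu$.** Draw two independent assignments $x,y$. Every vertex outside $V_0$ is windable, so draw a partition there from its witness. The pairs link the edges of $x\oplus y$ into trails. Each trail is closed, or has each of its two ends at a singleton or at a vertex of $V_0$.

Condition on the partitions and on the orbit of $(x,y)$ under swapping whole trails. Such swaps preserve every witness value. They also preserve $b=k(x)+k(y)$. So the conditional probability of a member of the orbit is proportional to
$$\prod_{v\in V_0}f_v(k_v)\,f_v(b_v-k_v),\qquad k=k(x).$$
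Each factor is log-concave in $k_v$. Swapping one trail changes $k$ by a vector of norm at most two. Lemma 9 therefore applies to the conditional law $\nu'$ of $k(x)$. Swapping all trails shows that $k(y)$ has the same conditional law. With $m$ the number of edges,
$$\operatorname{Var}_\nu\varphi=\tfrac12\mathbb E\big(\varphi(k(x))-\varphi(k(y))\big)^2\le2\,\mathbb E\operatorname{Var}_{\nu'}\varphi\le2m\,\mathbb E\,\mathcal D_{\nu'}(\varphi)\le2m\,\mathcal D_\nu(\varphi).$$
The last step uses $\mathbb E\nu'=\nu$ and concavity of the minimum.

**Sampling and counting.** Consider the lazy Metropolis chain for $\nu$ that proposes a uniform integer step of $\ell_1$-norm at most two. By the inequality above, it has inverse-polynomial spectral gap. Simulate it using fresh estimates of $Z_\delta(k)$. Relative error $\zeta$ changes each transition by $O(\zeta)$ in total variation, so an inverse-polynomial $\zeta$ suffices.

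Now fix the coordinates of $k$ one at a time, each to its most frequent value in a sample. Restricting a signature to one weight preserves log-concavity, so the sampler applies at every stage. With high probability, each chosen value has conditional probability at least $1/(2\deg v+2)$. This probability can therefore be estimated to relative accuracy.

The product of these probabilities is $\nu(k^*)$, where $k^*$ is the final vector. We finish by estimating $Z_\delta(k^*)$ and using $Z_\delta=Z_\delta(k^*)/\nu(k^*)$. ∎

## 7. Proof of Proposition 2

Let $F=[1,0,1,0,3,0,0,0,0]$, of arity eight.

**Windability.** Let $x,y$ lie in the support of $F$. Call a pair *constant* if $x$ has the same value on its two elements. Swaps preserve this property, and also preserve $x\cap y$ and $|x|+|y|$.

Suppose $x\cap y=\emptyset$ and $|x|+|y|=4$. Give weight one to each pairing consisting of two constant pairs. There are three if $\{|x|,|y|\}=\{0,4\}$, and one if $|x|=|y|=2$. These numbers equal $F(x)F(y)$.

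In every other case $|x|$ and $|y|$ differ by zero or two. Spread $F(x)F(y)$ uniformly over the pairings with, respectively, no constant pair or exactly one. Swapping a pair of such a pairing fixes or interchanges $|x|$ and $|y|$. It therefore preserves both $F(x)F(y)$ and the number of such pairings. So $F$ is windable.

**No matchings circuit.** A matchings circuit has edge weights $w_e\ge0$ and weights $\lambda_v\ge0$ for unmatched vertices. Suppose it has $m_v$ dangling edges at $v$. Its signature $H$ satisfies
$$\sum_xH(x)z^{|x|}=\sum_{M}\ \prod_{e\in M}w_e\prod_{v\text{ not covered by }M}(\lambda_v+m_vz),$$
where $M$ ranges over matchings of the internal edges.

The Heilmann–Lieb theorem [HL] states that $\sum_M\prod_{e\in M}w_e\prod_{v\text{ not covered}}z_v\ne0$ whenever every $\operatorname{Re}z_v>0$. Perturb the $\lambda_v$ to be positive and apply Hurwitz's theorem. It follows that the displayed polynomial is identically zero or has no zero with $\operatorname{Re}z>0$. The same holds for any limit of such polynomials.

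For $F$, the polynomial is $1+28z^2+210z^4$. Since $28^2<4\cdot210$, it has a zero $z$ with $z^2\notin\mathbb R$. One of the zeros $\pm z$ has positive real part, so $F$ is not such a limit. ∎
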